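\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4,parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\sign}{sign}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

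\title{Modular forms and K3 surfaces via Galois descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elkies and Sch\"utt proved, subject to the extended Riemann Hypothesis,
that K3 surfaces over $\Q$ realize all Hecke eigenforms of weight~3 with
rational eigenvalues. We give a short proof which needs neither equations
nor machine computations. The surfaces are obtained by Galois descent,
starting from N\'eron--Severi lattices with one orthogonal summand for
each prime dividing the discriminant.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

By the work of Eichler and Shimura, a newform of weight~2 with rational
eigenvalues comes from an elliptic curve over $\Q$ \cite[Ch.~7]{Shimura}.
Newforms of higher weight also occur in cohomology, as Deligne showed
\cite{Deligne}, but in that of varieties which become more complicated as
the level grows. Mazur and van Straten asked whether K3 surfaces can take
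the place of elliptic curves in weight~3. Elkies and Sch\"utt gave the
following answer. (All eigenforms in this paper are cusp forms.)

\begin{Theorem}[Elkies, Sch\"utt \cite{ES}]
\label{thm}
Suppose that the extended Riemann Hypothesis (ERH) holds for odd real
Dirichlet characters. If $f$ is a Hecke eigenform of weight~$3$ with
rational eigenvalues, then there is a K3 surface over $\Q$ to which $f$
is associated.
\end{Theorem}

Such a form has complex multiplication (CM) by an imaginary quadratic
field whose class group is killed by~$2$, and under ERH there are 65 of
these fields. Kummer surfaces account for class numbers $1$ and~$2$. For
each of the other 38 fields, the proof in \cite{ES} relies on an explicit
elliptic K3 surface. Most of these were found by parametrizing families,
counting points over finite fields and solving for extra sections, often
by $p$-adic iteration.

This paper replaces those 38 constructions by a single argument in two
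steps. First we show that a K3 surface with the discriminant $d$ of one of
these fields descends to $\Q$ if the orthogonal group of its discriminant
form lifts to a group of isometries of the N\'eron--Severi lattice which
preserve the positive cone. Then we choose a lattice for which such a lift
is evident: a hyperbolic plane plus one definite summand for each prime
dividing~$d$. One of the summands requires rank~$2$, and each of the
others at most rank~$4$. Since
\[
2+4+4+4+4=18,
\]
a lattice of rank $20$ has room for five primes, and none of the 65
discriminants has more. Unlike the proof in \cite{ES}, this argument does
not produce equations for the surfaces.

We share with \cite{ES} the use of the theorems of Ribet, Livn\'e and
Weinberger, and the reduction to one surface per field by twisting, which
goes back to Sch\"utt's classification \cite{S-CM}. The relation between
Galois conjugates and the genus of the transcendental lattice is due to
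Shimada \cite{Shimada} and Sch\"utt \cite{S-fields}; it shows that our
surfaces have field of moduli $\Q$ (see also Laface \cite{Laface}). The
closest precedent for our descent is the work of Valloni \cite{Valloni}.
He derives descent data for CM K3 surfaces from the Torelli theorem and
obtains models over abelian extensions of the CM field, with trivial
Galois action on the N\'eron--Severi lattice. To reach $\Q$ we have to
prescribe a nontrivial action instead. Our choice of lattice develops the
observation in \cite[\S 7.1]{ES} that the prime factors of $d$ should be
spread over several reducible fibers.

Sections \ref{s:K3} and \ref{s:CM} state the results that we quote.
Section \ref{s:twist} deals with twists and with class number one. The two
steps above are carried out in Sections \ref{s:tech} and \ref{s:rem}, and
Section \ref{s:proof} deduces Theorem~\ref{thm}. No result of \cite{ES}
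is used in the proof.

\section{Singular K3 surfaces}
\label{s:K3}

We fix a prime $\ell$ and embeddings of $\Qbar$ into $\C$ and
$\Qbar_\ell$. For a number field $F$ we put $G_F=\Gal(\Qbar/F)$. Complex
conjugation is denoted by $c\in G_\Q$, and Frobenius elements are
geometric.

\subsection{Lattices}

All lattices are even and non-degenerate. We write $U$ for the hyperbolic
plane, $A_n$ for the positive definite root lattice, and $L[m]$ for the
lattice $L$ with its form multiplied by~$m$. The finite group
$D(L)=L^\vee/L$ carries the discriminant form $q_L(x)=x^2\in\Q/2\Z$, and
there is a natural homomorphism $O(L)\to O(q_L)$.

A non-degenerate quadratic form $q\colon D\to\Q/2\Z$ on a finite abelian
group has a signature $\sign q\in\Z/8\Z$, given by
\begin{equation}
\label{eq:Milgram}
\sum_{x\in D}e^{\pi i q(x)}=\sqrt{|D|}\;e^{2\pi i\sign(q)/8}.
\end{equation}
If $L$ has signature $(n_+,n_-)$, then $\sign q_L\equiv n_+-n_-$ by
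Milgram's formula \cite[App.~4]{MH}.

\begin{Theorem}[Nikulin {\cite[Cor.~1.9.4, Cor.~1.13.3, Thm.~1.10.1]{N}}]
\label{Thm:N}\leavevmode
\begin{enumerate}[(a)]
\item Two lattices with the same signature and isomorphic discriminant
forms lie in the same genus.
\item If they are indefinite of rank $n\geq 3$ and their discriminant
groups can be generated by $n-2$ elements, then they are isometric.
\item Let $q$ be a non-degenerate quadratic form on a finite group $D$
which is the orthogonal sum of a cyclic group and a group of order at
most~$2$. For every $n\geq 2$ with $n\equiv\sign q \pmod 8$ there is a
positive definite lattice of rank $n$ with discriminant form~$q$.
\end{enumerate}
\end{Theorem}

Part (c) is a special case of \cite[Thm.~1.10.1]{N}. The general statement
has an extra condition at each prime $p$ for which the $p$-part of $D$
needs $n$ generators, except at $p=2$ when $q$ has an orthogonal summand
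of order~$2$. So no extra condition arises in~(c).

\subsection{The Torelli theorem}

A complex K3 surface $X$ is called \emph{singular} if $\NS(X)=\Pic(X)$ has
rank~$20$, and hence signature $(1,19)$. The orthogonal complement $T(X)$
of $\NS(X)$ in $H^2(X,\Z)$ is then positive definite of rank~$2$. It is
oriented by the real and imaginary parts of a holomorphic $2$-form, and an
isometry between two such lattices respects the Hodge structures exactly
when it respects the orientations. As $H^2(X,\Z)$ is unimodular, there is
a canonical identification
\begin{equation}
\label{eq:glue}
D(\NS(X))=D(T(X)),\qquad q_{\NS(X)}=-q_{T(X)}.
\end{equation}
We call $d=-\det T(X)$ the \emph{discriminant} and $\Q(\sqrt d)$ the
\emph{CM field} of~$X$.

We need three classical facts. Part (a) below is due to Shioda and Inose
\cite[Thms.~4 and 6]{SI}. Part (b) is the Torelli theorem of \cite{PSS},
combined with the gluing criterion \cite[Cor.~1.5.2]{N}. For (c), see
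\cite{PSS} or \cite[Ch.~8, \S 2]{H}.

\begin{Theorem}
\label{Thm:K3}\leavevmode
\begin{enumerate}[(a)]
\item Every oriented positive definite lattice of rank~$2$ is isometric to
$T(X)$ for some singular K3 surface $X$, and $X$ has a model over a number
field.
\item Let $X,X'$ be singular K3 surfaces. Pull-back is a bijection from
the set of isomorphisms $X'\to X$ to the set of pairs of isometries
\[
g\colon\NS(X)\to\NS(X'),\qquad h\colon T(X)\to T(X')
\]
such that $g$ respects the ample cones, $h$ respects the orientations, and
$g$ and $h$ induce the same map on the discriminant groups
\eqref{eq:glue}.
\item The group generated by the reflections in the classes
$\delta\in\NS(X)$ with $\delta^2=-2$ acts simply transitively on the
chambers into which the hyperplanes $\delta^\perp$ cut the positive cone
of $\NS(X)\otimes\R$. The ample cone is one of these chambers.
\end{enumerate}
\end{Theorem}

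For a K3 surface over a subfield of $\C$, the above notions refer to its
base change to~$\C$. A K3 surface has $H^1(\OO)=0$ and no nonzero vector
fields, so base change from $\Qbar$ to $\C$ creates no new line bundles or
isomorphisms. Hence Theorem~\ref{Thm:K3} also holds over~$\Qbar$.

\subsection{Models over $\Q$}
\label{ss:Q}

Let $Y$ be a projective variety over $\Qbar$. An automorphism $\gamma$ of
the scheme $Y$, not necessarily $\Qbar$-linear, acts by $(\gamma^{-1})^*$
on line bundles, on \'etale cohomology, and on the field of constants
$H^0(Y,\OO_Y)=\Qbar$. We use Galois descent \cite{Weil} in the following
form. Suppose that $G_\Q$ acts on $Y$, inducing its natural action on the
constants, and that the action of some open subgroup $G_F$ is the one
given by a model of $Y$ over~$F$. Then the whole action is given by a
model of $Y$ over $\Q$, and the $\Qbar$-automorphisms commuting with the
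action are defined over~$\Q$.

For a singular K3 surface $X$ over $\Q$, let $V(X)=T(X)\otimes\Qbar_\ell$.
This is a two-dimensional $G_\Q$-submodule of
$H^2_{\text{\'et}}(X_{\Qbar},\Qbar_\ell)$. An eigenform with eigenvalues
$a_p$ is \emph{associated} to $X$ if $\Frob_p$ has trace $a_p$ on $V(X)$
for almost all~$p$.

\begin{Theorem}[Livn\'e \cite{L}]
\label{Thm:mod}
To a singular K3 surface over $\Q$ with CM field $K$ there is associated a
newform of weight~$3$ with rational eigenvalues and CM by~$K$.
\end{Theorem}

\section{CM newforms}
\label{s:CM}

Since we disregard finitely many eigenvalues, we can replace an eigenform
by the underlying newform. From now on, \emph{newform} means newform of
weight~3 with rational eigenvalues.

\begin{Theorem}[Ribet {\cite[\S\S 3, 4]{R}}]
\label{Thm:R}
The nebentypus of a newform $f$ is the quadratic character of an imaginary
quadratic field $K$, and $f$ has CM by~$K$. There is a Hecke character
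$\psi$ of $K$, of some modulus $\m$, with $\psi((\alpha))=\alpha^2$ for
$\alpha\equiv 1\bmod\m$, such that for almost all $p$ we have $a_p=0$ if
$p$ is inert in $K$, and
\begin{equation}
\label{eq:ap}
\psi(\p)+\psi(\bar\p)=a_p,\qquad \psi(\p)\,\psi(\bar\p)=p^2
\end{equation}
if $p$ splits as $\p\bar\p$.
\end{Theorem}

Class field theory attaches to $\psi$ a character
$\psi_\ell\colon G_K\to\Qbar_\ell^{\,*}$ with
$\psi_\ell(\Frob_\p)=\psi(\p)$ for almost all~$\p$. The induced
representation $\Ind\psi_\ell$ of $G_\Q$ has trace $a_p$ at almost all
$\Frob_p$. Let $\mu_K=\OO_K^*$ be the group of roots of unity in~$K$. The
next lemma is the part of Sch\"utt's classification \cite{S-CM} that we
need.

\begin{Lemma}
\label{Lem:CM}
Let $f,f'$ be newforms with CM by $K$ and Hecke characters $\psi,\psi'$.
\begin{enumerate}[(a)]
\item The class group $\Cl(K)$ is killed by $2$, and $\Ind\psi_\ell$ is
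irreducible.
\item The character $\chi=\psi'_\ell/\psi_\ell$ takes values in $\mu_K$,
and $\chi(c\sigma c)=\chi(\sigma)^{-1}$ for all $\sigma\in G_K$.
\end{enumerate}
\end{Lemma}

\emph{Proof:}
Let $\p\nmid\m$ be a split prime satisfying \eqref{eq:ap}. Then $\psi(\p)$
has degree at most $2$ over~$\Q$. Choose $n\geq1$ such that
$\p^n=(\alpha)$ with $\alpha\equiv1\bmod\m$. The number
$\psi(\p)^n=\alpha^2$ generates $\p^{2n}$, so it lies in
$K\setminus\Q$. Hence $\psi(\p)$ lies in $K$ and generates~$\p^2$. As
every ideal class contains such a prime, $\Cl(K)$ is killed by~$2$.
Moreover $\psi(\p)\neq\psi(\bar\p)$, so $\psi_\ell$ differs from its
conjugate under~$c$. This proves~(a).

For almost all split $\p$, both $\psi(\p)$ and $\psi'(\p)$ generate
$\p^2$, so $\chi(\Frob_\p)\in\mu_K$. By \eqref{eq:ap} we also have
$\chi(\Frob_{\bar\p})=\chi(\Frob_\p)^{-1}$. These primes have density one
in $K$, so (b) follows from the Chebotarev density theorem.
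\qed

Let $d$ be the discriminant of an imaginary quadratic field $K$, and $t$
the number of primes dividing~$d$. We recall Gauss's theory of binary
forms \cite[\S\S 3, 7]{Cox}. The classes of oriented positive definite
lattices of rank $2$ and determinant $|d|$ correspond to the elements of
$\Cl(K)$, and the genera correspond to the $2^{t-1}$ cosets of $\Cl(K)^2$.
Thus, if $\Cl(K)$ is killed by $2$, each genus consists of a single
oriented class. If $d<-4$, the only automorphisms of such a lattice that
preserve the orientation are~$\pm1$.

\begin{Theorem}[Weinberger \cite{Wb}]
\label{Thm:Wb}
Assume ERH for odd real Dirichlet characters. If $\Cl(K)$ is killed by
$2$, then $|d|\leq5460$.
\end{Theorem}

\section{Twists and Kummer surfaces}
\label{s:twist}

Let $X$ be a singular K3 surface over $\Q$ with CM field~$K$. By a
\emph{$\mu_K$-action} on $X$ we mean a $G_\Q$-equivariant homomorphism
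$\mu_K\to\Aut(X_{\Qbar})$ through which $\mu_K$ acts faithfully on $T(X)$.
Unless $K$ is $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$, this is simply an
involution over $\Q$ which acts as $-1$ on $T(X)$. The following lemma is
an abstract version of the twisting of Weierstrass equations in
\cite[\S 4]{ES}.

\begin{Lemma}
\label{Lem:twist}
If $X$ has a $\mu_K$-action, then every newform $f'$ with CM by $K$ is
associated to some model of $X_{\Qbar}$ over~$\Q$.
\end{Lemma}

\emph{Proof:}
Let $f$ be the newform associated to $X$ by Theorem~\ref{Thm:mod}, and use
the notation of Lemma~\ref{Lem:CM}. The representation $V(X)$ has the same
character as the irreducible representation $\Ind\psi_\ell$, so the two
are isomorphic. Hence there is a unique line $V_1\subset V(X)$ on which
$G_K$ acts through~$\psi_\ell$. The group $\mu_K$ commutes with $G_K$, so
it acts on $V_1$ through a character~$e$. Since $\mu_K$ acts faithfully on
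$T(X)$ by rotations, no element other than the identity has
eigenvalue~$1$. Thus $e$ is injective, and is therefore an automorphism
of~$\mu_K$.

We have $G_\Q=G_K\rtimes\langle c\rangle$. Define $a\colon G_\Q\to\mu_K$
by
\[
a(\sigma)=a(\sigma c)=e^{-1}(\chi(\sigma))\qquad(\sigma\in G_K),
\]
where $e^{-1}$ is the inverse automorphism. Now $G_K$ acts trivially on
$\mu_K$, while $c$ acts by inversion, so $a$ is a continuous cocycle by
Lemma~\ref{Lem:CM}(b). Letting $\tau\in G_\Q$ act on $X_{\Qbar}$ as
$a(\tau)\circ\tau$, we obtain by \S\ref{ss:Q} another model $X'$
over~$\Q$. On the line $V_1\subset V(X')$, the group $G_K$ acts through
$\chi\psi_\ell=\psi'_\ell$. Frobenius reciprocity gives a nonzero map
$\Ind\psi'_\ell\to V(X')$, which is an isomorphism by
Lemma~\ref{Lem:CM}(a). Hence $f'$ is associated to~$X'$.
\qed

\begin{Example}[Class number one]
\label{Ex:Kummer}
If $K$ has class number one, there is an elliptic curve $E$ over $\Q$ with
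CM by~$\OO_K$. The Kummer surface $X=\Km(E\times E)$ is defined over $\Q$,
and it is singular with CM field $K$, since $T(X)\cong T(E\times E)[2]$
(see \cite{SM}). The action on an invariant differential identifies
$\Aut(E_{\Qbar})$ with $\mu_K$ as a Galois module. Let this group act on
the first factor of $E\times E$. The action passes to $X$, where it is
faithful on holomorphic $2$-forms. So $X$ has a $\mu_K$-action.
\end{Example}

\section{The descent technique}
\label{s:tech}

For a lattice $N$ of signature $(1,19)$, let $O^+(N)$ be the group of
isometries that preserve each of the two components of
$\{x\in N\otimes\R\mid x^2>0\}$. We call $N$ \emph{split} if some subgroup
of $O^+(N)$ maps isomorphically onto $O(q_N)$.

\begin{Proposition}
\label{Prop:descent}
Let $K$ be an imaginary quadratic field of discriminant $d$ whose class
group is nontrivial and killed by~$2$. Let $Y$ be a singular K3 surface
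over $\Qbar$ of discriminant $d$ such that $N=\NS(Y)$ is split. Then $Y$
has a model over $\Q$ with a $\mu_K$-action.
\end{Proposition}

\emph{Proof:}
As the class group is nontrivial, $d\neq-3,-4,-8$. So $d<-4$,
$\mu_K=\{\pm1\}$, and $d$ has an odd prime factor~$p$.

We first adapt the splitting to the ample cone. Let $S\subset O^+(N)$ be
the stabilizer of this cone, and let $R$ be the normal subgroup generated
by the reflections $x\mapsto x+(x.\delta)\delta$ with $\delta\in N$,
$\delta^2=-2$. By Theorem~\ref{Thm:K3}(c), $O^+(N)=R\rtimes S$. The
reflections act trivially on $D(N)$, since $(x.\delta)\in\Z$ for
$x\in N^\vee$. So the projection $O^+(N)\to S$ is a homomorphism which
does not change the action on $D(N)$. Applying it to the subgroup provided
by the hypothesis, we obtain a subgroup $\Delta\subset S$ with
\begin{equation}
\label{eq:Delta}
\Delta\xrightarrow{\ \sim\ }O(q_N).
\end{equation}

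Let $\Gamma$ be the group of those automorphisms of the scheme $Y$ which
act on $N$ by an element of~$\Delta$. The action on the constants defines
a homomorphism $\pi\colon\Gamma\to G_\Q$.

{\bf Claim 1:} $\pi$ is surjective.

Let $\sigma\in G_\Q$, and let $Y^\sigma$ be the base change of $Y$
along~$\sigma$. The projection $\pr\colon Y^\sigma\to Y$ is an isomorphism
of schemes. Pull-back by $\pr$ is $\sigma$ on the constants, and it gives
an isometry $\pr^*\colon N\to\NS(Y^\sigma)$ which respects the ample
cones. By \eqref{eq:glue} and Theorem~\ref{Thm:N}(a), the lattices $T(Y)$
and $T(Y^\sigma)$ lie in the same genus. This genus has only one oriented
class, so there is an isometry $h\colon T(Y)\to T(Y^\sigma)$ which
respects the orientations.

By \eqref{eq:Delta} we can choose $g\in\Delta$ such that $\pr^*\circ g$
and $h$ induce the same map on discriminant groups.
Theorem~\ref{Thm:K3}(b) then gives a $\Qbar$-isomorphism
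$\varphi\colon Y^\sigma\to Y$ with $\varphi^*=\pr^*\circ g$ on~$N$. Put
$\gamma=\varphi\circ\pr^{-1}$. Then
$(\gamma^{-1})^*=(\varphi^*)^{-1}\circ\pr^*$ equals $g^{-1}$ on $N$ and
$\sigma$ on the constants. Thus $\gamma\in\Gamma$ and
$\pi(\gamma)=\sigma$.

{\bf Claim 2:} $\ker\pi=\{1,\iota\}$, where $\iota$ acts as $-1$ on $T(Y)$
and on $D(N)$.

By Theorem~\ref{Thm:K3}(b), the elements of $\ker\pi$ correspond to the
pairs $(g,h)$ such that $g\in\Delta$, $h\in SO(T(Y))$, and $g$ and $h$
agree on $D(N)$. Since $d<-4$, we have $h=\pm1$. By \eqref{eq:Delta},
there is exactly one $g$ for each sign. This proves Claim~2.

The $p$-part of $D(N)$ has order $p$, so its only isometries are~$\pm1$.
Let $\Gamma_0\subset\Gamma$ be the subgroup which acts trivially on it.
This subgroup does not contain $\iota$, and so has index~$2$. By the two
claims, $\pi$ restricts to an isomorphism
\[
\Gamma_0\xrightarrow{\ \sim\ }G_\Q.
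\]
Its inverse is an action of $G_\Q$ on $Y$ which induces the natural action
on the constants.

Choose a model of $Y$ over a number field $F$ such that $N$ is generated
by line bundles defined over~$F$. The action of $G_F$ on $Y$ given by this
model is trivial on $N$, so it is by elements of~$\Gamma_0$. It therefore
coincides with the restriction of our action of~$G_\Q$. By \S\ref{ss:Q},
our action comes from a model $X$ over~$\Q$. Finally, $\iota$ generates a
normal subgroup of $\Gamma$ of order $2$, so it commutes with $\Gamma_0$
and is defined over~$\Q$. This is the required $\mu_K$-action on~$X$.
\qed

\section{Discriminants with at most five prime factors}
\label{s:rem}

It remains to find split N\'eron--Severi lattices. We assemble them one
prime at a time. A fundamental discriminant factors as
$d=\prod_{p\mid d}p^*$ into \emph{prime discriminants}, where
$p^*=(-1)^{(p-1)/2}p$ for odd $p$ and $2^*\in\{-4,-8,8\}$. Put
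\[
n(p^*)=\begin{cases}2&\text{if } p^*<0,\\ 4&\text{if } p^*>0.\end{cases}
\]

\begin{Lemma}
\label{Lem:blocks}
For each prime discriminant $p^*$ there is a positive definite lattice
$W_p$ of rank $n(p^*)$ and determinant $|p^*|$ such that some subgroup of
$O(W_p)$ maps isomorphically onto $O(q_{W_p})$. If $p$ is odd, there is
also such a lattice of rank $n(p^*)+4k$ for every integer $k\geq0$.
If $p=2$, we can arrange that $D(W_2)$ is the orthogonal sum of a cyclic
group and a group of order~$2$.
\end{Lemma}

\emph{Proof:}
Let $p$ be odd. For $a$ prime to $p$, consider the form $q(x)=2ax^2/p$ on
$\Z/p\Z$. The sum in \eqref{eq:Milgram} is the quadratic Gauss sum
\[
\sum_{x\bmod p}e^{2\pi i ax^2/p}=\Bigl(\frac ap\Bigr)\sqrt{p^*}.
\]
As $a$ varies, $\sign q$ thus takes both values $2,6$ if $p^*<0$, and both
values $0,4$ if $p^*>0$. So Theorem~\ref{Thm:N}(c) provides a positive
definite lattice $W_p$ of determinant $p$ in each rank $n(p^*)+4k$. The
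subgroup $\{\pm1\}$ of $O(W_p)$ maps isomorphically onto
$O(q_{W_p})=\{\pm1\}$.

For $2^*=-4,\,-8,\,8$ we take, respectively,
\[
W_2=A_1\oplus A_1,\qquad A_1\oplus\langle4\rangle,\qquad A_1\oplus A_3.
\]
The discriminant groups of the two summands are cyclic. Let $u,v$ be their
standard generators, so that $q(u)=\frac12$. In the first case,
$q(v)=\frac12$ and $q(u+v)=1$. So the only nontrivial isometry of $D(W_2)$
exchanges $u$ and $v$, and it lifts to the involution which exchanges the
two summands. In the other two cases, $v$ has order $4$ and
$q(v)=\frac m4$ with $m=1$, respectively $m=3$. The nonzero elements of
$D(W_2)$ have the following values modulo~$2$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
x & u & 2v & u+2v & \pm v & u\pm v\\
\hline
q(x) & \frac12 & 1 & \frac32 & \frac m4 & \frac{m+2}4
\end{array}
\]
These five values are distinct, so an isometry fixes $u=-u$ and sends $v$
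to~$\pm v$. Hence $\{\pm1\}\subset O(W_2)$ maps isomorphically onto
$O(q_{W_2})$.
\qed

\begin{Proposition}
\label{Prop:lattice}
Let $d\neq-4,-8$ be a negative fundamental discriminant with at most five
distinct prime factors. Then there is a singular K3 surface $Y$ over
$\Qbar$ of discriminant $d$ such that $\NS(Y)$ is split.
\end{Proposition}

\emph{Proof:}
Since $d<0$, an odd number of its factors $p^*$ are negative. Therefore
\[
\sum_{p\mid d}n(p^*)\equiv2\pmod 4
\qquad\text{and}\qquad
\sum_{p\mid d}n(p^*)\leq2+4\cdot4=18.
\]
At least one prime factor of $d$ is odd. Raising the rank at that prime by
a multiple of $4$, we can choose the lattices in Lemma~\ref{Lem:blocks}
such that
\[
W=\bigoplus_{p\mid d}W_p
\]
has rank exactly~$18$. Then $\det W=|d|$ and $\sign q_W\equiv2\pmod8$. The
odd part of $D(W)$ is cyclic, so $D(W)$ is the orthogonal sum of a cyclic
group and a group of order at most~$2$. By Theorem~\ref{Thm:N}(c), there
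is a positive definite lattice $T$ of rank $2$ with $q_T\cong q_W$. By
Theorem~\ref{Thm:K3}(a), there is a singular K3 surface $Y$ over $\Qbar$
with $T(Y)\cong T$. It has discriminant~$d$. By \eqref{eq:glue} and
Theorem~\ref{Thm:N}(b),
\[
N=\NS(Y)\cong U\oplus\bigoplus_{p\mid d}W_p[-1].
\]

The groups $D(W_p)$ are the Sylow subgroups of $D(N)$, so
$O(q_N)=\prod_pO(q_{W_p})$. Hence the product of the subgroups of the
$O(W_p)$ given by Lemma~\ref{Lem:blocks} maps isomorphically onto
$O(q_N)$. We let it act trivially on $U$. It then fixes a vector of
positive square, so it lies in $O^+(N)$.
\qed

The next example is not needed for the proof, but it connects the
construction with the equations in \cite{ES}.

\begin{Example}[Discriminant $-5460$]
We have $-5460=(-4)(-3)\cdot5\cdot(-7)\cdot13$, and the ranks $n(p^*)$ add
up to~$14$. Raising the rank at $7$, we can take
\[
W=A_1^{2}\oplus A_2\oplus A_4\oplus A_6\oplus W_{13},\qquad
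W_{13}=\begin{pmatrix}
2&-1&0&0\\ -1&2&-1&0\\ 0&-1&2&-1\\ 0&0&-1&4
\end{pmatrix}.
\]
Comparing discriminant forms gives
$T=\langle42\rangle\oplus\langle130\rangle$. So $Y$ is the surface which
Elkies and Sch\"utt found by a search modulo $37$ and $37$-adic lifting
\cite[\S 8.2]{ES}. The first four summands of $W$ match their fibers of
types $I_2$ (twice), $I_3$, $I_5$ and $I_7$. The last one matches their
fiber of type $I_4$ together with the section of height~$13/4$.
\end{Example}

\section{Proof of Theorem \ref{thm}}
\label{s:proof}

We may assume that $f$ is a newform. By Theorem~\ref{Thm:R} and
Lemma~\ref{Lem:CM}(a), it has CM by an imaginary quadratic field $K$ whose
class group is killed by~$2$. Let $d$ be the discriminant of~$K$.
Theorem~\ref{Thm:Wb} gives
\[
|d|\leq5460<2\cdot3\cdot5\cdot7\cdot11\cdot13,
\]
so at most five primes divide~$d$. Hence there is a singular K3 surface
$X$ over $\Q$ with CM field $K$ and a $\mu_K$-action. It is given by
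Example~\ref{Ex:Kummer} if $K$ has class number one, and by Propositions
\ref{Prop:lattice} and \ref{Prop:descent} otherwise. By
Lemma~\ref{Lem:twist}, the form $f$ is associated to a model of
$X_{\Qbar}$ over~$\Q$.
\qed

\begin{Remark}
ERH was used only to bound the number $t$ of primes dividing~$d$. As $K$
has class number $2^{t-1}$, the proof is unconditional for every newform
whose CM field has class number at most $16$, and in particular for all
known newforms. In Theorem~\ref{Thm:Wb}, the hypothesis serves to exclude
real zeros of Dirichlet $L$-functions near $s=1$. A zero-free half-plane
for these functions has recently been announced \cite{OAI}; we have made
no use of it.
\end{Remark}

\end{document}
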